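\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Sobolev embeddings in noncommutative $L_1$]
{Sobolev embeddings, rearrangements, and extrapolation in noncommutative $L_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Gagliardo--Nirenberg inequality $W^1_1\hookrightarrow L_{d/(d-1)}$ on all quantum tori and quantum Euclidean spaces, together with its Lorentz and Besov refinements. The constants do not depend on the deformation, and the gradient may be replaced by any elliptic canceling operator. For an arbitrary trace preserving action of $\R^d$ on a semifinite von Neumann algebra, we show that the $L_1$-Sobolev embedding is equivalent to its weak type version, to a heat kernel bound, to a pointwise inequality between singular numbers and moduli of smoothness, and to a family of fractional embeddings with the Bourgain--Brezis--Mironescu factor. As an application we find the exact range of Sobolev exponents for each irrational rotation algebra. It is governed by the Diophantine type of the angle.
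\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The analytic form of the isoperimetric inequality in $\R^d$, $d\ge2$, is the estimate of Gagliardo and Nirenberg,
\begin{equation}\label{GN}
\|f\|_{L_{d'}(\R^d)}\le C\|\nabla f\|_{L_1(\R^d)},\qquad d'=\frac d{d-1}.
\end{equation}
Its target can be reduced to the Lorentz space $L_{d',1}$ \cite{Al,Po}, and further to a Besov space with third index $1$ \cite{Ko}. After the work of Bourgain and Brezis \cite{BB03,BB07}, Van Schaftingen \cite{VS} showed that the gradient can be replaced by any elliptic canceling operator. The corresponding refinements are due to Hernandez and Spector \cite{HS} for divergence free fields and to Stolyarov \cite{St} in general.

Dom\'inguez and Tikhonov \cite{DT} showed that an endpoint embedding of this kind, a pointwise inequality between rearrangements and moduli of smoothness, and a family of fractional embeddings with sharp constants are three forms of one statement. The link between them is the $K$-functional. Their paper deals with functions. Here we deal with operators, for which the endpoint embedding itself has been missing.

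\subsection{Main results and observations}
Sobolev spaces on the quantum tori $\T^d_\theta$ were studied systematically by Xiong, Xu and Yin \cite{XXY}. They prove the Sobolev embedding of $W^1_p(\T^d_\theta)$ for $1<p<d$ by the semigroup method of Varopoulos \cite{Va}, in the noncommutative form due to Junge and Mei \cite{JM}. At $p=1$ this method gives only the weak space $L_{d',\infty}$. This leaves the following problem.

\medskip
\noindent\emph{Does \eqref{GN} hold on $\T^d_\theta$ for every $\theta$, and is the constant uniform in $\theta$?}
\medskip

To the best of our knowledge the problem has remained open. For the nondegenerate Moyal plane, quantum Sobolev inequalities were obtained by Lafleche \cite{La}. That algebra is of type I, so $L_1\subset L_{d'}$ there, and no such inclusion holds on quantum tori. Limits of Besov norms and the relevant $K$-functionals are treated in \cite{XXY} and, for the quantum Euclidean spaces $\R^d_\theta$, in the recent paper \cite{DHLL}.

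For functions, one passes from weak to strong type by truncation (see, e.g., \cite{Le}). This rests on the inequality $\sum_j\|\nabla\phi_j(f)\|_1\le\|\nabla f\|_1$, where $\phi_j(t)=\min\{(t-2^{j-1})_+,2^{j-1}\}$. It fails for matrices, even up to a constant. Indeed, let $x=\sum_{j=1}^n2^je_{jj}$ and $H=\sum_{j=1}^n2^{-j}(e_{0j}+e_{j0})$. Then $[H,x]$ has trace norm $2\sqrt n$, while $[H,\phi_j(x)]$ has trace norm at least $1$ for each $j=1,\dots,n$.

\medskip
\textbf{Quantum tori and quantum Euclidean spaces.} The answer to the problem is positive, with the Lorentz target.

\begin{thm}\label{ThmMain}
Let $d\ge2$. There is a constant $C_d$ such that, for every real skew-symmetric matrix $\theta$,
\begin{align*}
\|x-\tau(x)\|_{L_{d',1}(\T^d_\theta)}&\le C_d\|\nabla x\|_{L_1(\T^d_\theta)},&& x\in W^1_1(\T^d_\theta),\\
\|x\|_{L_{d',1}(\R^d_\theta)}&\le C_d\|\nabla x\|_{L_1(\R^d_\theta)},&& x\in W^1_1(\R^d_\theta).
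\end{align*}
\end{thm}

This is a special case of Corollary \ref{CorCanc}, which covers all elliptic canceling operators and includes the Besov refinement. For $\theta=0$ these are the theorems of \cite{VS,St}, and we claim no novelty in that case.

\medskip
\textbf{General actions.} Let $\R^d$ act on a semifinite von Neumann algebra by trace preserving automorphisms, and let $\nu>1$. In Theorem \ref{ThmEquiv} we show that $W^1_1\hookrightarrow L_{\nu',1}$ is equivalent to each of the following conditions:
\begin{enumerate}[\upshape(i)]
\item the pointwise inequality
\[
\int_0^{t^\nu}\mu_u(x)\,du+t\int_{t^\nu}^\infty u^{-1/\nu}\mu_u(x)\,du\lesssim t\|x\|_1+\omega(x,t)_1,\qquad0<t\le1;
\]
\item the fractional Sobolev inequalities of order $s\in(0,1)$ with the factor $1-s$ of Bourgain, Brezis and Mironescu \cite{BBM};
\item the weak type embedding $W^1_1\hookrightarrow L_{\nu',\infty}$;
\item the heat kernel bound of dimension $\nu$.
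\end{enumerate}
Kolyada's inequality between moduli of smoothness in different metrics follows as well (Theorem \ref{ThmKol}).

\medskip
\textbf{Irrational rotations.} The freedom to take $\nu\ne d$ matters. The exponent $d'$ is the best one valid for all $\theta$, but a given torus may do better. For irrational $\theta$ and $2<r<\infty$, Theorem \ref{ThmDio} states that
\[
W^1_1(\T^2_\theta)\hookrightarrow L_{r,1}(\T^2_\theta)\iff\inf_{h\in\N}h^{r/(r-2)}\dist(h\theta,\Z)>0 .
\]

\subsection{Methodology}
From \cite{DT} we take the idea of treating an endpoint embedding as a one-parameter family of estimates coming from decompositions. We use it for the characterizations in Section \ref{SecEquiv}. To prove the embedding itself, we split the test operators into a bounded part and a remainder, with a free parameter $\Lambda$, and obtain the family \eqref{family}. Then we pass from the embedding to singular numbers and to sharp constants through the $K$-functional, as in \cite[Section 4.1]{DT}.

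The splitting is modelled on the construction of Bourgain and Brezis \cite{BB03,BB07} (see also \cite{BRWY}), from which we borrow the product recursion and the use of majorants that vary slowly in chosen directions. Their majorants are pointwise suprema, which are not available for operators. We use instead operator monotone functions of anisotropic averages, and we make the recursion two-sided so that it preserves the operator order. No chain rule is needed.

We do not treat the borderline dimension $\nu=1$, or Markov semigroups which do not come from an action of $\R^d$.

\subsection{Structure of the paper}
Section \ref{SecNot} fixes the notation. Section \ref{SecAux} contains the auxiliary results, including the splitting. The main estimate and Theorem \ref{ThmMain} are proved in Section \ref{SecBesov}, the characterizations in Section \ref{SecEquiv}, and the result on irrational rotations in Section \ref{SecDio}.

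\section{Notation and definitions}\label{SecNot}

We write $p'$ for the conjugate exponent of $p$. The symbol $\lesssim$ hides constants that may depend on $d$, on the exponents, on the differential operators involved and on the number $c_0$ in \eqref{U} below. They do not otherwise depend on the algebra or the action.

\subsection{Operator spaces}
Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$. Let $L_p=L_p(\M,\tau)$, with $L_\infty=\M$, and let $\mu_u(x)$, $u>0$, be the generalized singular numbers of $x$. For $1<r<\infty$ put
\[
\|x\|_{r,1}=\int_0^\infty u^{1/r}\mu_u(x)\frac{du}u,\qquad\|x\|_{r,\infty}=\sup_{u>0}u^{1/r}\mu_u(x).
\]
We recall from \cite{FK} that $|\tau(xy)|\le\int_0^\infty\mu_u(x)\mu_u(y)\,du$. Also, if $w\ge0$ is nonincreasing, then $x\mapsto\int_0^\infty w(u)\mu_u(x)\,du$ is subadditive and lower semicontinuous on $L_1$. The norm of a tuple is the sum of the norms of its components.

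Let $(\alpha_s)_{s\in\R^d}$ be a point-weak$^*$ continuous group of trace preserving $*$-automorphisms of $\M$. It acts isometrically on each $L_p$, and strongly continuously if $p<\infty$. Its generators are denoted by $\partial_1,\dots,\partial_d$, and $D=-i\nabla$. The space $W^k_1$ consists of those $x\in L_1$ whose derivatives of order at most $k$ exist in $L_1$. The modulus of smoothness is
\[
\omega(x,t)_p=\sup_{|s|\le t}\|\alpha_sx-x\|_p .
\]

For $K\in L_1(\R^d)$ set $K*x=\int K(s)\alpha_{-s}(x)\,ds$. Then
\[
\|K*x\|_p\le\|K\|_1\|x\|_p,\qquad\alpha_s(K*x)=K(\cdot+s)*x .
\]
If $\varphi=\widehat K$ is a Schwartz function, we write $\varphi(D)x=K*x$. This calculus is multiplicative in $\varphi$. Fix $\chi\in C_c^\infty(\R^d)$ with $\chi=1$ on $\{|\xi|\le1\}$ and $\chi=0$ on $\{|\xi|\ge2\}$. Put $\psi(\xi)=\chi(\xi)-\chi(2\xi)$, and
\[
\Delta_0=\chi(D),\qquad\Delta_n=\psi(2^{-n}D)\quad(n\ge1).
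\]
Then $x=\sum_{n\ge0}\Delta_nx$ in $L_1$ for every $x\in L_1$.

The heat operator at length scale $t$ is
\[
P_tx=e^{-t^2|D|^2}x=\gamma_t*x,\qquad\gamma_t(s)=(4\pi t^2)^{-d/2}e^{-|s|^2/4t^2}.
\]
It is unital, completely positive and symmetric with respect to $\tau$, and $P_tP_u=P_{\sqrt{t^2+u^2}}$. We say that the action \emph{has dimension at most $\nu$} if
\begin{equation}\label{U}
\|P_tx\|_\infty\le c_0\,t^{-\nu}\|x\|_1,\qquad x\in L_1,\quad0<t\le1 .
\end{equation}
By interpolation, \eqref{U} implies
\begin{equation}\label{Uqr}
\|P_tx\|_r\lesssim t^{-\nu(1/q-1/r)}\|x\|_q,\qquad1\le q\le r\le\infty,\quad0<t\le1 .
\end{equation}

\subsection{The two main examples}\label{SecEx}
The quantum torus $\T^d_\theta$ is generated by unitaries with $U_jU_l=e^{2\pi i\theta_{jl}}U_lU_j$. For $m\in\Z^d$ put $U^m=U_1^{m_1}\cdots U_d^{m_d}$. These monomials are orthonormal in $L_2$, and $\alpha_sU^m=e^{is\cdot m}U^m$; see \cite{XXY}. The Fourier coefficients satisfy $|\widehat x(m)|\le\|x\|_1$. Hence $\|P_tx\|_\infty\le\sum_me^{-t^2|m|^2}\|x\|_1$, and \eqref{U} holds with $\nu=d$.

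The quantum Euclidean space $\R^d_\theta$ is generated by unitaries $U_\xi$, $\xi\in\R^d$, with $U_\xi U_\eta=e^{i\xi\cdot\theta\eta/2}U_{\xi+\eta}$, and $\alpha_sU_\xi=e^{is\cdot\xi}U_\xi$. The elements $x=\int f(\xi)U_\xi\,d\xi$ with $f$ a Schwartz function are dense in $L_1$, and $\tau(x)=f(0)$; see \cite{MSX}. Since $|f(\xi)|=|\tau(xU_\xi^*)|\le\|x\|_1$, the bound \eqref{U} holds with $\nu=d$, now for all $t>0$.

In both examples $c_0$ depends only on $d$.

\subsection{Differential operators}
We consider homogeneous polynomials with complex matrix coefficients, and use the terminology of \cite{VS}. The polynomial $A$ is \emph{elliptic} if $A(\xi)$ is injective for all $\xi\in\R^d\setminus\{0\}$, and \emph{canceling} if $\bigcap_{\xi\ne0}\operatorname{ran}A(\xi)=\{0\}$. The polynomial $L$ is \emph{cocanceling} if $\bigcap_{\xi\ne0}\ker L(\xi)=\{0\}$. For $F\in L_1^N$, the equation $L(D)F=0$ means that $(\varphi L)(D)F=0$ for every Schwartz function $\varphi$.

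\section{Auxiliary results}\label{SecAux}

\subsection{Operator inequalities}
Let $p\ge1$ and $\phi(t)=t/(1+t)$. The functions $t^{1/p}$ and $\phi$ are operator monotone on $[0,\infty)$. The first is also operator concave, so the Choi--Davis--Jensen inequality \cite{Ch} gives
\begin{equation}\label{Jensen}
P_t(z^{1/p})\le(P_tz)^{1/p},\qquad0\le z\in\M .
\end{equation}
We also need the implication
\begin{equation}\label{order}
-a\le b\le a\quad\Longrightarrow\quad\|b\|_r\le\|a\|_r,\qquad1\le r\le\infty .
\end{equation}
To see it, let $e$ be the support of $b_+$ and $v=2e-1$. Then $|b|\le eae+(1-e)a(1-e)=\frac12(a+vav)$, and $v$ is unitary.

\subsection{Moduli of smoothness and dyadic blocks}
The next lemma says that $x=(x-P_tx)+P_tx$ realizes the $K$-functional of the pair $(L_1,W^1_1)$. It is standard; compare \cite{XXY,DHLL}.

\begin{lem}\label{LemK}
If $x\in L_1$ and $t>0$, then
\[
\|x-P_tx\|_1+t\|\nabla P_tx\|_1\lesssim\omega(x,t)_1 .
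\]
If $x\in W^1_1$, then $\omega(x,t)_1\le t\|\nabla x\|_1$.
\end{lem}

\begin{proof}
The operators $P_tx-x$ and $t\partial_jP_tx$ are the integrals of $\alpha_{-s}x-x$ against $\gamma_t$ and $t\partial_j\gamma_t$, respectively. Now use $\|\alpha_sx-x\|_1\le(1+|s|/t)\,\omega(x,t)_1$. The last assertion follows from $\alpha_sx-x=\int_0^1\alpha_{us}(s\cdot\nabla x)\,du$.
\end{proof}

If $\varphi\in C_c^\infty(\R^d)$, then $\varphi(\xi)e^{|\xi|^2}$ is a Schwartz function. Therefore
\begin{equation}\label{block}
\|\varphi(2^{-n}D)x\|_q\le C_\varphi\|P_{2^{-n}}x\|_q,\qquad n\ge0,\quad1\le q\le\infty .
\end{equation}

\begin{lem}\label{LemLor}
Assume \eqref{U} with $\nu>1$, and let $1<q<\nu'$. Then, for $y\in L_1$,
\[
\|y\|_{\nu',1}\lesssim\sum_{n\ge0}2^{n(1-\nu/q')}\|\Delta_ny\|_q .
\]
\end{lem}

\begin{proof}
Put $y_n=\Delta_ny$. We have $y_n=\varphi(2^{-n}D)y_n$ for a fixed $\varphi\in C_c^\infty$. So \eqref{block} and \eqref{Uqr} give $\|y_n\|_\infty\lesssim2^{n\nu/q}\|y_n\|_q$. Split the integral $\int_0^\infty u^{-1/\nu}\mu_u(y_n)\,du$ at $u=2^{-n\nu}$. On the unbounded part use H\"older's inequality, which is possible since $q'>\nu$. This yields
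\[
\|y_n\|_{\nu',1}\lesssim2^{n(1-\nu)}\|y_n\|_\infty+2^{n(1-\nu/q')}\|y_n\|_q\lesssim2^{n(1-\nu/q')}\|y_n\|_q .
\]
It remains to sum over $n$.
\end{proof}

\subsection{A splitting lemma}
Each operator $Y_j$ below is bounded, but the norm of their sum may grow with the number of terms. We make the sum bounded at the price of remainders that vary slowly along a prescribed subspace.

\begin{prop}\label{PropSplit}
Assume \eqref{U} with $c_0=1$. Let $1<p<\infty$, let $V\subset\R^d$ be a subspace of dimension $\kappa$, and let $\Lambda=2^\lambda$ with $\lambda\in\N$. Let $0\le l_1<\dots<l_J$ be integers with $l_{j+1}-l_j\ge\lambda$. Take self-adjoint $y_j\in L_1\cap\M$ with $\|y_j\|_p\le1$, and put
\[
Y_j=2^{-l_j\nu/p}P_{2^{-l_j}}y_j .
\]
Then $\sum_jY_j=Z+\sum_jR_j$, where $Z,R_j\in\M$, $\|Z\|_\infty\le2$, and
\begin{align}
\|R_j\|_p&\le C\Lambda^{\kappa/p}2^{-l_j\nu/p},\label{R1}\\
\|\alpha_sR_j-R_j\|_p&\le C\Lambda^{\kappa/p}2^{-l_j\nu/p}\,\frac{2^{l_j}|s|}{\Lambda},\qquad s\in V.\label{R2}
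\end{align}
The constant $C$ depends only on $d$, $\nu$ and $p$.
\end{prop}

\begin{proof}
\textsc{Step 1: Majorants.} Write $s=s'+s''$ with $s'\in V$ and $s''\perp V$, and set
\[
\rho_j(s)=2^{l_j}\Big(\frac{|s'|}\Lambda+|s''|\Big),\qquad w_j(s)=2^{l_jd}e^{4-\rho_j(s)} .
\]
Since $2|s|\le4+|s|^2/4$, we have $w_j\ge\gamma_{2^{-l_j}}$. Moreover $\|w_j\|_1\lesssim\Lambda^\kappa$. Put $z_j=|y_j|^p$, so that $\|z_j\|_1\le1$, and define the bounded positive operators
\[
h_j=\big(2^{-l_j\nu}P_{2^{-l_j}}z_j\big)^{1/p},\qquad g_j=\big(2^{-l_j\nu}w_j*z_j\big)^{1/p},\qquad G_j=\phi(g_j).
\]
By \eqref{U}, $h_j\le1$. By $\pm y_j\le z_j^{1/p}$ and \eqref{Jensen}, $\pm Y_j\le h_j$. Operator monotonicity gives $h_j\le g_j$, and then $h_j\le2\phi(h_j)\le2G_j$. Thus
\begin{equation}\label{G1}
\pm Y_j\le2G_j,\qquad0\le G_j\le1,\qquad\|G_j\|_p\le\|g_j\|_p\lesssim\Lambda^{\kappa/p}2^{-l_j\nu/p}.
\end{equation}

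\textsc{Step 2: Slow variation.} As $\rho_j$ is a norm, $w_j(\cdot+s)\le e^{\rho_j(s)}w_j$. Hence $\alpha_s(w_j*z_j)\le e^{\rho_j(s)}w_j*z_j$. Automorphisms commute with the functional calculus, so operator monotonicity gives $\alpha_sg_j\le e^{\rho_j(s)}g_j$ and
\[
\alpha_sG_j\le\phi\big(e^{\rho_j(s)}g_j\big)\le e^{\rho_j(s)}G_j .
\]
Combining this with the same inequality for $-s$, we get
\[
\pm(\alpha_sG_j-G_j)\le\big(e^{\rho_j(s)}-1\big)G_j .
\]
Apply this and \eqref{order} with $s/n$ in place of $s$, use the triangle inequality, and let $n\to\infty$. The result is
\begin{equation}\label{G2}
\|\alpha_sG_j-G_j\|_r\le\rho_j(s)\|G_j\|_r,\qquad r\in\{p,\infty\}.
\end{equation}
Next, with $t=2^{-l_j-1/2}$ we have $Y_j=\gamma_t*(2^{-l_j\nu/p}P_ty_j)$. The operator in parentheses has norm $\lesssim1$ by \eqref{Uqr}. Therefore
\begin{equation}\label{Ylip}
\|\alpha_sY_j-Y_j\|_\infty\lesssim\|\gamma_t(\cdot+s)-\gamma_t\|_1\lesssim2^{l_j}|s| .
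\end{equation}

\textsc{Step 3: The recursion.} Let $Z_0=0$ and
\[
Z_j=(1-G_j)Z_{j-1}(1-G_j)+Y_j .
\]
These operators are self-adjoint. If $\pm Z_{j-1}\le2$, then \eqref{G1} gives
\[
\pm Z_j\le2(1-G_j)^2+2G_j\le2 .
\]
So $\|Z_j\|_\infty\le2$ for all $j$. Since $\|1-G_j\|_\infty\le1$, we also have
\[
\|\alpha_sZ_j-Z_j\|_\infty\le\|\alpha_sZ_{j-1}-Z_{j-1}\|_\infty+4\|\alpha_sG_j-G_j\|_\infty+\|\alpha_sY_j-Y_j\|_\infty .
\]
By \eqref{G2} and \eqref{Ylip}, the last two terms are $\lesssim2^{l_j}|s|$. Summing a geometric series and using the gap condition, we obtain
\begin{equation}\label{Zlip}
\|\alpha_sZ_{j-1}-Z_{j-1}\|_\infty\lesssim2^{l_j}|s|/\Lambda,\qquad s\in\R^d .
\end{equation}

Now put $Z=Z_J$ and
\[
R_j=G_jZ_{j-1}+(1-G_j)Z_{j-1}G_j .
\]
Then $Z_j=Z_{j-1}-R_j+Y_j$, which gives the required identity. We have $\|R_j\|_p\le4\|G_j\|_p$, and \eqref{R1} follows from \eqref{G1}.

Finally, expand $\alpha_sR_j-R_j$ by changing one factor at a time. In each product, estimate the factor $G_j$ (or its increment) in $L_p$ and the other factors in $L_\infty$. By \eqref{G2} and \eqref{Zlip},
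\[
\|\alpha_sR_j-R_j\|_p\lesssim\big(\rho_j(s)+2^{l_j}|s|/\Lambda\big)\|G_j\|_p .
\]
For $s\in V$ we have $\rho_j(s)=2^{l_j}|s|/\Lambda$, and \eqref{R2} follows.
\end{proof}

\section{Besov type estimates}\label{SecBesov}

\subsection{Fields with a differential constraint}
For any $F\in L_1^N$, each term of the series below is $\lesssim\|F\|_1$ by \eqref{Uqr}. Under a differential constraint the whole series obeys the same bound.

\begin{thm}\label{ThmBesov}
Assume \eqref{U} and let $1<q\le\infty$. Suppose that one of the following conditions holds:
\begin{enumerate}[\upshape(a)]
\item $\nu>1$ and $F=\nabla x$ with $x\in W^1_1$;
\item $d\ge2$, $\nu>d-1$, $F\in L_1^N$, and $L(D)F=0$ for a cocanceling $L$.
\end{enumerate}
Then
\begin{equation}\label{Besov}
\sum_{n\ge0}2^{-n\nu/q'}\|P_{2^{-n}}F\|_q\lesssim\|F\|_1 .
\end{equation}
\end{thm}

\begin{cor}\label{CorCanc}
Let $d\ge2$, $1<q\le\infty$, and let $A$ be elliptic and canceling of order $k$. Let $u$ be a tuple of elements of $W^k_1(\R^d_\theta)$, or of $W^k_1(\T^d_\theta)$ with $\tau(u)=0$. Then
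\begin{equation}\label{canc}
\|\nabla^{k-1}u\|_{d',1}+\sum_{n\ge1}2^{n(k-d/q')}\|\Delta_nu\|_q\le C\|A(D)u\|_1,
\end{equation}
where $C$ depends only on $A$ and $q$.
\end{cor}

\begin{rem}
(i) The gradient is elliptic and canceling for $d\ge2$, so the corollary contains Theorem \ref{ThmMain}. Both assumptions on $A$ are necessary in the classical space $\R^d$ \cite{VS}. They therefore cannot be relaxed in a statement covering all $\theta$.

(ii) Taking $A(D)=\nabla^d$ and $q=\infty$, we get $W^d_1(\T^d_\theta)\hookrightarrow L_\infty(\T^d_\theta)$. Taking $A(D)=\nabla$ and $q=2$, and applying the Cauchy--Schwarz inequality in each dyadic annulus, we get
\[
\sum_{m\ne0}|m|^{1-d}|\widehat x(m)|\lesssim\|\nabla x\|_1,\qquad x\in W^1_1(\T^d_\theta).
\]

(iii) If $y\in L_{d,\infty}(\T^d_\theta)$ and $\tau(y)=0$, then $|\tau(xy)|\lesssim\|\nabla x\|_1\|y\|_{d,\infty}$ by Theorem \ref{ThmMain}. By the Hahn--Banach theorem, the equation $\operatorname{div}Y=y$ has a weak solution with $\|Y\|_\infty\lesssim\|y\|_{d,\infty}$. For $\theta=0$ and $y\in L_d$, compare \cite{BB03}.
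\end{rem}

\begin{proof}[Proof of Theorem \ref{ThmBesov}]
\textsc{Step 1: Reductions.} Replacing $\tau$ by $c_0\tau$, we may assume $c_0=1$. Since $P_{2^{-n}}=P_{\sqrt3\,2^{-n-1}}P_{2^{-n-1}}$, inequality \eqref{Uqr} shows that \eqref{Besov} for one exponent implies \eqref{Besov} for all larger ones. So we assume $1<q<\nu'$, that is, $\nu<p:=q'<\infty$. Put
\[
a_n=2^{-n\nu/p}\|P_{2^{-n}}F\|_q,\qquad S=\sum_{n\ge0}a_n .
\]
We may assume $S<\infty$. Indeed, $P_\varepsilon F$ satisfies the same hypotheses as $F$, belongs to $L_q$, and has no larger $L_1$-norm. Once \eqref{Besov} is known for $P_\varepsilon F$, Fatou's lemma gives it for $F$.

\textsc{Step 2: The constraint.} Let $\kappa=1$ in case (a) and $\kappa=d-1$ in case (b), so that $\kappa<\nu$. We claim that the dual of $\C^N$ is spanned by finitely many functionals $\ell$ with the following property. There are orthonormal vectors $v_1,\dots,v_\kappa$ and row vectors $Q_1(\xi),\dots,Q_\kappa(\xi)$, smooth and homogeneous of degree $-1$ on $\R^d\setminus\{0\}$, such that
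\begin{equation}\label{constraint}
\Delta_n(\ell F)=\sum_{i=1}^\kappa(v_i\cdot D)\,b_{n,i},\qquad b_{n,i}=2^{-n}(\psi Q_i)(2^{-n}D)F,\quad n\ge1 .
\end{equation}

In case (a), take $\ell F=\partial_jx$, $v_1=e_j$ and $Q_1(\xi)=\xi^{T}/|\xi|^2$.

In case (b), let $m$ be the order of $L$. Fix a unit vector $e$ and an orthonormal basis $v_1,\dots,v_{d-1}$ of $e^\perp$. There are homogeneous polynomials $B_i$ and $\beta_i$ such that
\[
L(\xi)=(e\cdot\xi)^mL(e)+\sum_i(v_i\cdot\xi)B_i(\xi),\qquad|\xi|^{2m}=(e\cdot\xi)^{2m}+\sum_i(v_i\cdot\xi)\beta_i(\xi).
\]
Consequently
\[
L(e)=\frac{(e\cdot\xi)^m}{|\xi|^{2m}}L(\xi)+\sum_i(v_i\cdot\xi)\,\frac{\beta_i(\xi)L(e)-(e\cdot\xi)^mB_i(\xi)}{|\xi|^{2m}} .
\]
As $L(D)F=0$, this gives \eqref{constraint} for every row $\ell$ of $L(e)$. Since $L$ is cocanceling, these rows span the dual of $\C^N$ as $e$ varies, and we select finitely many that span it. The claim is proved.

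\textsc{Step 3: The remainders.} Fix one such $\ell$, let $f$ be $\ell F$ or $i\ell F$, and let $V$ be the span of $v_1,\dots,v_\kappa$. Let $R\in\M$ satisfy \eqref{R1} and \eqref{R2} with $l$ in place of $l_j$. By \eqref{block} and \eqref{R1},
\[
|\tau(\Delta_nf\cdot R)|\lesssim\Lambda^{\kappa/p}2^{(n-l)\nu/p}a_n,\qquad n\ge0 .
\]
For $n\ge1$ there is a second bound. By \eqref{block}, $\|b_{n,i}\|_q\lesssim2^{-n}2^{n\nu/p}a_n$. The invariance of the trace gives
\[
\tau\big((v_i\cdot\nabla)b_{n,i}\cdot R\big)=\lim_{h\to0}h^{-1}\tau\big(b_{n,i}\,(\alpha_{-hv_i}R-R)\big).
\]
Hence \eqref{constraint} and \eqref{R2} yield
\[
|\tau(\Delta_nf\cdot R)|\lesssim\Lambda^{\kappa/p}2^{(n-l)\nu/p}\,\frac{2^{l-n}}\Lambda\,a_n .
\]
Since $f=\sum_n\Delta_nf$ in $L_1$ and $a_0\lesssim\|F\|_1$, we conclude that
\begin{equation}\label{rem}
|\tau(fR)|\lesssim\Lambda^{\kappa/p}2^{-l\nu/p}\|F\|_1+\sum_{n\ge1}\varepsilon_{n-l}\,a_n,
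\end{equation}
where $\varepsilon_j=\Lambda^{\kappa/p}2^{j\nu/p}\min\{1,2^{-j}/\Lambda\}$. As $0<\nu/p<1$, the sequence $(\varepsilon_j)$ decays geometrically on both sides of $j=-\lambda$. Thus
\begin{equation}\label{eps}
\sum_{j\in\Z}\varepsilon_j\lesssim\Lambda^{-(\nu-\kappa)/p}.
\end{equation}

\textsc{Step 4: Conclusion.} Let $l_1<\dots<l_J$ be nonnegative integers in one residue class modulo $\lambda$, and let $y_j$ and $Y_j$ be as in Proposition \ref{PropSplit}. Write $\re f=(f+f^*)/2$. Then
\[
\sum_j2^{-l_j\nu/p}\tau\big(P_{2^{-l_j}}(\re f)\,y_j\big)=\re\tau\Big(f\sum_jY_j\Big)\le2\|f\|_1+\sum_j|\tau(fR_j)| .
\]
Insert \eqref{rem}, whose right-hand side does not depend on the $y_j$. Take the supremum over the $y_j$, exhaust the residue class, and add the $\lambda$ classes. By \eqref{eps},
\[
\sum_{l\ge0}2^{-l\nu/p}\|P_{2^{-l}}\re f\|_q\lesssim\big(\lambda+\Lambda^{\kappa/p}\big)\|F\|_1+\Lambda^{-(\nu-\kappa)/p}S .
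\]
Now add these inequalities over both choices of $f$ and over the functionals $\ell$. Since $\lambda\lesssim\Lambda^{\kappa/p}$, we arrive at
\begin{equation}\label{family}
S\le C\Big(\Lambda^{\kappa/p}\|F\|_1+\Lambda^{-(\nu-\kappa)/p}S\Big),\qquad\Lambda=2,4,8,\dots,
\end{equation}
with $C$ independent of $\Lambda$ and $F$. Choose $\Lambda$ so that $C\Lambda^{-(\nu-\kappa)/p}\le\frac12$. As $S<\infty$, \eqref{Besov} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorCanc}]
Consider first any action satisfying \eqref{U} with $\nu=d$, and put $F=A(D)u$. As in \cite{VS}, let
\[
L=\det(A^*A)\,I-A\operatorname{adj}(A^*A)A^* .
\]
For $\xi\ne0$, the matrix $L(\xi)$ is a nonzero multiple of the orthogonal projection onto $(\operatorname{ran}A(\xi))^\perp$. Hence $L$ is cocanceling and $L(D)F=0$. For $n\ge1$ we have $\Delta_nu=2^{-nk}\varphi(2^{-n}D)F$ with $\varphi=\psi\,(A^*A)^{-1}A^*$. So \eqref{block} and Theorem \ref{ThmBesov}(b) give the bound for the series in \eqref{canc}.

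Fix $q_0\in(1,d')$. Since $\|\Delta_n\nabla^{k-1}u\|_{q_0}\lesssim2^{n(k-1)}\|\Delta_nu\|_{q_0}$, Lemma \ref{LemLor} and the bound just proved give
\begin{equation}\label{inhom}
\|\nabla^{k-1}u\|_{d',1}\lesssim\|\Delta_0u\|_{q_0}+\|F\|_1 .
\end{equation}

On $\T^d_\theta$, only the frequencies $0<|m|\le2$ occur in $\Delta_0u$. For these, $|\widehat u(m)|\lesssim|\widehat F(m)|\lesssim\|F\|_1$ by ellipticity. This proves \eqref{canc}.

On $\R^d_\theta$, let $R>0$. The action $s\mapsto\alpha_{Rs}$ with the trace $R^{-d}\tau$ satisfies \eqref{U} with the same $c_0$. Apply \eqref{inhom} to it, together with $\|\Delta_0u\|_{q_0}\lesssim\|u\|_1$. In terms of the original action and trace, the result reads
\[
\|\nabla^{k-1}u\|_{d',1}\lesssim R^{-k}\|u\|_1+\|F\|_1 .
\]
Let $R\to\infty$.
\end{proof}

\section{Rearrangements and extrapolation}\label{SecEquiv}

In this section $(\M,\tau,\alpha)$ is arbitrary.

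\begin{thm}\label{ThmEquiv}
Let $\nu>1$. The following conditions are equivalent:
\begin{enumerate}[\upshape(i)]
\item $W^1_1\hookrightarrow L_{\nu',1}$;
\item there is $C$ such that, for all $x\in L_1$ and $0<t\le1$,
\begin{equation}\label{pointwise}
\int_0^{t^\nu}\mu_u(x)\,du+t\int_{t^\nu}^\infty u^{-1/\nu}\mu_u(x)\,du\le C\big(t\|x\|_1+\omega(x,t)_1\big);
\end{equation}
\item there is $C$ such that, for all $x\in L_1$ and $0<s<1$,
\[
\|x\|_{\frac\nu{\nu-s},1}\le C\Big(\|x\|_1+(1-s)\int_0^1t^{-s}\omega(x,t)_1\frac{dt}t\Big);
\]
\item $W^1_1\hookrightarrow L_{\nu',\infty}$;
\item the action has dimension at most $\nu$.
\end{enumerate}
The constant in each condition is controlled by $d$, $\nu$ and the constant in any other.
\end{thm}

\begin{thm}\label{ThmKol}
Assume \eqref{U} with $\nu>1$. Let $1<q<\nu'$ and $\sigma=\nu/q'$. Then, for $x\in L_1$ and $0<t\le1$,
\[
t^{1-\sigma}\int_t^1u^{\sigma-1}\omega(x,u)_q\frac{du}u\lesssim t^{1-\sigma}\|x\|_1+\int_0^tu^{-\sigma}\omega(x,u)_1\frac{du}u
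\]
whenever the right-hand side is finite.
\end{thm}

\begin{rem}
(i) By Section \ref{SecEx}, all these statements hold on $\T^d_\theta$ and $\R^d_\theta$ with $\nu=d\ge2$, uniformly in $\theta$. For functions, the equivalence of (i), (ii) and (iii) is contained in \cite[Theorems 4.1 and 4.2]{DT}, and Theorem \ref{ThmKol} is due to Kolyada \cite{Ko}.

(ii) The new implication in Theorem \ref{ThmEquiv} is (v) $\Rightarrow$ (i). The implications between (i), (ii) and (iii) follow the scheme of \cite{DT}. The step (iv) $\Rightarrow$ (v) is a well-known extrapolation argument for semigroups; see \cite{Va,Co}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{ThmEquiv}]
(v) $\Longrightarrow$ (i): Let $x\in W^1_1$ and $1<q<\nu'$. For $n\ge1$,
\[
\Delta_nx=2^{-n}\sum_j\varphi_j(2^{-n}D)\partial_jx,\qquad\varphi_j(\xi)=-i\xi_j|\xi|^{-2}\psi(\xi).
\]
Also $\|\Delta_0x\|_q\lesssim\|x\|_1$. Hence \eqref{block} and Theorem \ref{ThmBesov}(a) give
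\begin{equation}\label{WB}
\sum_{n\ge0}2^{n(1-\nu/q')}\|\Delta_nx\|_q\lesssim\|x\|_1+\|\nabla x\|_1 .
\end{equation}
Now apply Lemma \ref{LemLor}.

(i) $\Longrightarrow$ (ii): The left-hand side of \eqref{pointwise} equals
\[
N_t(x)=\int_0^\infty\min\{1,tu^{-1/\nu}\}\,\mu_u(x)\,du .
\]
This functional is subadditive, and it is dominated by both $\|x\|_1$ and $t\|x\|_{\nu',1}$. By (i) and Lemma \ref{LemK},
\[
N_t(x)\le\|x-P_tx\|_1+t\|P_tx\|_{\nu',1}\le C\big(t\|x\|_1+\omega(x,t)_1\big).
\]

(ii) $\Longrightarrow$ (iii): For $0<u\le1$,
\[
u^{-s/\nu}=(1-s)\int_0^{u^{1/\nu}}t^{-s}\,tu^{-1/\nu}\frac{dt}t\le(1-s)\int_0^1t^{-s}\min\{1,tu^{-1/\nu}\}\frac{dt}t .
\]
For $u>1$ we use $u^{-s/\nu}\le1$. By Fubini's theorem,
\[
\|x\|_{\frac\nu{\nu-s},1}=\int_0^\infty u^{-s/\nu}\mu_u(x)\,du\le\|x\|_1+(1-s)\int_0^1t^{-s}N_t(x)\frac{dt}t .
\]
Insert \eqref{pointwise} and note that $(1-s)\int_0^1t^{-s}\,dt=1$.

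(iii) $\Longrightarrow$ (i): If $x\in W^1_1$, then by Lemma \ref{LemK} the right-hand side in (iii) is at most $C(\|x\|_1+\|\nabla x\|_1)$. Let $s\to1$ and apply Fatou's lemma.

(i) $\Longrightarrow$ (iv) holds because $\|x\|_{\nu',\infty}\le\|x\|_{\nu',1}$.

(iv) $\Longrightarrow$ (v): For $0<t\le1$, condition (iv) gives $\|P_tx\|_{\nu',\infty}\le Ct^{-1}\|x\|_1$. Let $y\in L_1\cap\M$. Since $\tau(P_ty\cdot x)=\tau(y\cdot P_tx)$, duality yields
\[
\|P_ty\|_\infty\le Ct^{-1}\int_0^\infty u^{-1/\nu'}\mu_u(y)\,du\le Ct^{-1}\|y\|_1^{1/\nu}\|y\|_\infty^{1/\nu'} .
\]
In the last step we split the integral at $u=\|y\|_1/\|y\|_\infty$. Suppose $\|y\|_1\le1$ and put $M=\sup_{0<t\le1}t^\nu\|P_ty\|_\infty$, which is finite. Apply the last estimate with $t/\sqrt2$ in place of $t$ and $P_{t/\sqrt2}\,y$ in place of $y$. As $\nu/\nu'=\nu-1$, we get $M\le CM^{1/\nu'}$. Hence $M\le C^\nu$, and \eqref{U} follows by density.
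\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmKol}]
Note that $0<\sigma<1$. Since $\Delta_ny=\varphi(2^{-n}D)\Delta_ny$ for a fixed $\varphi\in C_c^\infty$, we have $\omega(\Delta_ny,u)_q\lesssim\min\{1,2^nu\}\|\Delta_ny\|_q$. So \eqref{WB} implies
\[
\int_0^1u^{\sigma-1}\omega(y,u)_q\frac{du}u\lesssim\|y\|_1+\|\nabla y\|_1,\qquad y\in W^1_1 .
\]
Apply this to $y=P_tx$, and use $\omega(x-P_tx,u)_q\le2\|x-P_tx\|_q$. By Lemma \ref{LemK}, the left-hand side in the theorem is
\[
\lesssim t^{1-\sigma}\|x\|_1+t^{-\sigma}\omega(x,t)_1+\|x-P_tx\|_q .
\]
For $0<u\le1$, \eqref{Uqr} and Lemma \ref{LemK} give
\[
\|P_ux-P_{2u}x\|_q=\|P_u(x-P_{\sqrt3\,u}x)\|_q\lesssim u^{-\sigma}\omega(x,u)_1 .
\]
Summing over $u=2^{-j}t$, $j\ge1$, we find
\[
t^{-\sigma}\omega(x,t)_1+\|x-P_tx\|_q\lesssim\sum_{j\ge0}(2^{-j}t)^{-\sigma}\omega(x,2^{-j}t)_1\lesssim\int_0^tu^{-\sigma}\omega(x,u)_1\frac{du}u .\qedhere
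\]
\end{proof}

\section{Irrational rotation algebras}\label{SecDio}

Let $d=2$ and let $\theta$ be an irrational number. The generators of $\T^2_\theta$ are now denoted by $U$ and $V$, with $VU=e^{2\pi i\theta}UV$. Constants in this section may depend on $\theta$.

\begin{thm}\label{ThmDio}
Let $2<r<\infty$. The following conditions are equivalent:
\begin{enumerate}[\upshape(i)]
\item $W^1_1(\T^2_\theta)\hookrightarrow L_{r,1}(\T^2_\theta)$;
\item $W^1_1(\T^2_\theta)\hookrightarrow L_{r,\infty}(\T^2_\theta)$;
\item $\inf_{h\in\N}h^{r/(r-2)}\dist(h\theta,\Z)>0$.
\end{enumerate}
\end{thm}

\begin{rem}
For almost every $\theta$, condition (iii) holds for all $r\in(2,\infty)$. For a Liouville number it holds for none, and the exponent $2$ given by Theorem \ref{ThmMain} is then the best possible. Whenever (iii) holds, so do the remaining conditions of Theorem \ref{ThmEquiv} with $\nu=r'$.
\end{rem}

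\begin{proof}[Proof of Theorem \ref{ThmDio}]
Put $\nu=r'\in(1,2)$ and $\beta=r/(r-2)=\nu/(2-\nu)$. By Theorem \ref{ThmEquiv}, each of (i) and (ii) is equivalent to \eqref{U}. By \eqref{Uqr}, duality and the identity $P_t=P_{t/\sqrt2}^2$, condition \eqref{U} is in turn equivalent to
\begin{equation}\label{U2}
\|P_tx\|_\infty\lesssim t^{-\nu/2}\|x\|_2,\qquad0<t\le1 .
\end{equation}
The $C^*$-algebra generated by $U$ and $V$ is simple \cite{Ri}. We may therefore compute norms of polynomials in the representation on $\ell_2(\Z)$ given by $Ue_n=e_{n+1}$ and $Ve_n=e^{2\pi in\theta}e_n$.

\eqref{U2} $\Longrightarrow$ (iii): Let $h\in\N$ and $\varepsilon=\dist(h\theta,\Z)$. As $\beta>1$, we may assume $h\varepsilon\le1/8$. Put
\[
B=\lfloor(8h\varepsilon)^{-1/2}\rfloor,\qquad N=Bh,\qquad\zeta=B^{-1/2}\sum_{j=0}^{B-1}e_{jh}.
\]
Let $E$ be the set of pairs $(a,b)=(lh,b)$ with integers $0\le l\le B/2$ and $0\le b\le N$. For such a pair,
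\[
\langle U^aV^b\zeta,\zeta\rangle=\frac1B\sum_{j=0}^{B-1-l}e^{2\pi ibjh\theta}.
\]
Here $bj\varepsilon\le B^2h\varepsilon\le1/8$, so the real part of this number is at least $\frac12\cos\frac\pi4$. For $x=\sum_{(a,b)\in E}U^aV^b$ we thus have $\|P_{1/N}x\|_\infty\gtrsim|E|$, while $\|x\|_2=|E|^{1/2}$. Hence \eqref{U2} gives $BN\lesssim|E|\lesssim N^\nu$. This means $B\lesssim h^{(\nu-1)/(2-\nu)}$, that is, $\varepsilon\gtrsim h^{-\beta}$.

(iii) $\Longrightarrow$ \eqref{U2}: Fix $N\in\N$. Let $B$ be the number of integers $1\le h\le N$ such that $|h\theta-g|\le1/(3N)$ for some $g\in\Z$. For two such pairs $(h,g)$ and $(h',g')$ we have $|hg'-h'g|\le2/3$, so $hg'=h'g$. Thus, if $B\ge1$, all the pairs are positive multiples of one integer pair $(h_0,g_0)$. Looking at the largest multiple, we find $h_0\le N/B$ and $|h_0\theta-g_0|\le1/(3NB)$. Condition (iii) now gives $(B/N)^\beta\lesssim1/(NB)$. Therefore
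\[
B\lesssim N^{(\beta-1)/(\beta+1)}=N^{\nu-1}.
\]

Divide $\R/\Z$ into $3N$ equal arcs $J$. If $I$ is a set of $N$ consecutive integers, each arc contains $n\theta$ for at most $B+1$ values $n\in I$. Let $f$ be a trigonometric polynomial of degree less than $N$. We have $\max_J|f|^2\le3N\int_J|f|^2+2\int_J|ff'|$ and $\|f'\|_2\le2\pi N\|f\|_2$. As in the usual proof of the large sieve inequality, it follows that
\begin{equation}\label{sieve}
\sum_{n\in I}|f(n\theta)|^2\lesssim(B+1)N\|f\|_2^2\lesssim N^\nu\|f\|_2^2 .
\end{equation}

Now let $x=\sum_{0\le a,b<N}c_{ab}U^aV^b$. Then $xe_n=\sum_af_a(n\theta)e_{n+a}$, where $f_a(u)=\sum_bc_{ab}e^{2\pi ibu}$. Let $\Pi_j$ be the projection onto the span of the $e_n$ with $jN\le n<(j+1)N$. The operators $x\Pi_j$ with $j$ of a fixed parity have orthogonal ranges. Bounding each of them by its Hilbert--Schmidt norm and using \eqref{sieve}, we get
\[
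\|x\|_\infty\le2\sup_j\|x\Pi_j\|\lesssim N^{\nu/2}\Big(\sum_a\|f_a\|_2^2\Big)^{1/2}=N^{\nu/2}\|x\|_2 .
\]
Multiplying by a power of $U$ on the left and a power of $V$ on the right, we obtain the same bound when the spectrum of $x$ lies in any square $N(\mathbf j+[0,1)^2)$, $\mathbf j\in\Z^2$. Finally, given $t\in(0,1]$ and $x\in L_2$, take $N=\lceil1/t\rceil$ and split the Fourier series of $P_tx$ over these squares. This gives
\[
\|P_tx\|_\infty\lesssim N^{\nu/2}\sum_{\mathbf j\in\Z^2}e^{-(|\mathbf j|-2)_+^2}\|x\|_2\lesssim t^{-\nu/2}\|x\|_2 .\qedhere
\]
\end{proof}

\end{document}
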